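\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\ints}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Separating Exact Hopsets from Shortcut Sets in Unweighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With $O(n)$ added edges, shortcut sets and $(1+\eps)$-approximate hopsets achieve hopbound $\tO(n^{1/3})$ in every $n$-node unweighted directed graph. Exact hopsets were known to be unable to match this only in weighted graphs. We show that the separation needs no weights:
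\begin{itemize}
\item For every $\eps>0$, there are undirected unweighted graphs with $m=O(n)$ edges in which every $O(m)$-size exact hopset has hopbound $\Omega(n^{9/25-\eps})$. The previous lower bound was $\Omega(n^{2/7})$ [Hoppenworth, Xu and Xu, SODA 2025].
\item Any lower bound of this kind that uses unique shortest paths, tolerates polylogarithmic factors in the size, and has exponent above $3/8$ would improve the $\Omega(n^{1/4})$ lower bound for shortcut sets.
\end{itemize}
Our construction is recursive. It simulates large edge weights on layers that are polynomially sparser than the rest of the graph, and uses them to shrink the graph.
\end{abstract}

\section{Introduction}

Many parallel and distributed shortest path algorithms run in time governed by the number of edges on a shortest path. A hopset lowers this number by adding a few edges that leave all distances unchanged.

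\begin{definition}[Exact Hopsets]
An exact hopset of a graph $G$ with hopbound $\beta$ is a set $H$ of additional edges, where $(u,v)\in H$ has weight $\dist_G(u,v)$, such that whenever $s$ can reach $t$, some shortest $s\leadsto t$ path in $G\cup H$ has at most $\beta$ edges.
\end{definition}

Allowing this path to be longer by a factor $1+\eps$ gives \emph{approximate hopsets} \cite{Coh00}. Allowing it to have any length gives \emph{shortcut sets} \cite{Tho92}.

For all three objects, folklore sampling achieves hopbound $O(n^{1/2})$ with $O(n)$ edges \cite{UY91,BRR10}. Kogan and Parter \cite{KP22a} improved this to $\tO(n^{1/3})$ for shortcut sets, and Bernstein and Wein \cite{BW23} did the same for approximate hopsets in directed graphs with polynomial aspect ratio. Bodwin and Hoppenworth \cite{BH23} then showed that exact hopsets need hopbound $\widetilde\Omega(n^{1/2})$. Their construction depends on edge weights, and they asked what happens in unweighted graphs. Table~\ref{tab} lists the known bounds.

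\begin{table}[ht]
\centering\small
\begin{tabular}{cccc}
\hline
Setting & Upper Bound & Lower Bound & Lower Bound Above $n^{1/3}$?\\
\hline\hline
shortcut sets & $\tO(n^{1/3})$ \cite{KP22a} & $\Omega(n^{1/4})$ \cite{BH23,VXX24} & no\\
$1+\eps$, directed & $\tO(n^{1/3})$ \cite{BW23} & $\Omega(n^{1/4})$ \cite{BH23,VXX24} & no\\
exact, weighted & $O(n^{1/2})$ & $\widetilde\Omega(n^{1/2})$ \cite{BH23} & yes\\
\hline
exact, unweighted & $O(n^{1/2})$ & $n^{1/5-o(1)}$ \cite{KP22b} & no\\
 & & $\widetilde\Omega(n^{1/4})$ \cite{BH23} & no\\
 & & $\Omega(n^{2/7})$ \cite{HXX25} & no\\
 & & $\Omega(n^{9/25-\eps})$ (this paper) & yes\\
\hline
\end{tabular}
\caption{Hopbounds achievable with $O(n)$ added edges.}
\label{tab}
\end{table}

Haeupler, Roeyskoe and Zhang \cite{HRZ26} proved stronger unweighted bounds for the restricted class of \emph{certified} hopsets: $\widetilde\Omega(n^{1/2})$ at size $\tO(n)$ and $\widetilde\Omega(n^{1/3})$ at size $\tO(m)$. For unrestricted hopsets, all earlier bounds lie below $n^{1/3}$. This left a basic question.

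\begin{open}\label{open}
In unweighted directed graphs, is there a separation between exact hopsets and shortcut sets? Or does the $\tO(n^{1/3})$ bound extend to exact distances?
\end{open}

\begin{theorem}[Main Result 1]\label{thm:main}
For every $\eps>0$ there is $\eps'>0$ such that the following holds for all sufficiently large $n$. There is an $n$-node undirected unweighted graph with $O(n)$ edges in which every exact hopset of size at most $n^{1+\eps'}$ has hopbound at least $n^{9/25-\eps}$. The same holds for an unweighted DAG.
\end{theorem}

\noindent We note two consequences.
\begin{itemize}
\item Since $9/25>1/3$, Theorem~\ref{thm:main} resolves Open Question~\ref{open}. In unweighted directed graphs, exact hopsets need a polynomially larger hopbound than shortcut sets and approximate hopsets.
\item The graph is sparse, so the bound also holds for $O(m)$-size hopsets, the setting of the $\Omega(n^{2/7})$ bound of \cite{HXX25}.
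\end{itemize}

The lower bounds in Table~\ref{tab} for exact hopsets, including ours, are witnessed by unique shortest paths. Our second result limits how much further that approach can go. Let $\SC(\nu)$ be the least $D$ such that every DAG on at most $\nu$ nodes has a shortcut set with at most $\nu$ edges and hopbound $D$.

\begin{theorem}[Main Result 2]\label{thm:red}
Every $n$-node unweighted graph $G$, directed or not, has a set $H$ of $\tO(n)$ hopset edges with the following property. Every pair with a unique shortest path in $G$ has a shortest path in $G\cup H$ with $\tO(\SC(n^{3/2}))$ edges.
\end{theorem}

Thus raising our exponent $0.36$ above $0.375$ by means of unique shortest paths would improve the $\Omega(n^{1/4})$ lower bound for shortcut sets.

\paragraph{Remark.} We do not determine the optimal exponent, and we prove no new unconditional upper bound.

\section{Technical Overview}

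This section gives intuition only. Section~\ref{sec:ov1} explains where the exponent $1/3$ comes from, and Section~\ref{sec:ov2} explains how we pass it.

\subsection{The Cube-Root Barrier}\label{sec:ov1}

We use the framework of \cite{BH23}, developed further in \cite{VXX24,HXX25}. It asks for about $n$ unique shortest paths with $\beta$ hops each, such that a subpath with $k$ hops lies on only about $\beta/k$ of them. Each path is specified by a starting point in a grid and a \emph{direction}. As in \cite{Hes03,CE06}, uniqueness comes from convexity.

With edge weights, a one-dimensional grid can support $\beta$ directions. This gives $\beta$ layers of $\beta$ nodes. Without weights, a convex cost function must be encoded by the graph itself. In lattice constructions this takes a second coordinate. Paths drift by about $\beta$ in both coordinates, so the graph has at least $\beta^3$ nodes.

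\subsection{Using Long Edges on Sparse Layers}\label{sec:ov2}

An unweighted graph can simulate a long edge by a path, at the price of extra nodes. We arrange for this price to be small.

Let $\beta=b^{9J}$. We build the graph in $3J$ rounds. Each round chains $b^3$ copies of the previous graph and attaches new layers at both ends, loosely in the spirit of the obstacle product \cite{AB17}. A direction is a point $p=(p_1,p_2)$. Each round appends two base-$b$ digits to $p_1$ and one to $p_2$. With this uneven split, the $m$-th digit of $p_2$ causes a drift of only about $b^{-3m}$ per hop in the second coordinate.

\paragraph{Transferring a digit.} We cancel the drift caused by the leading digit of $p_2$ and record that digit as a new leading digit of $p_1$. The grid becomes $b^3$ times shorter and $b$ times wider, so it loses a factor $b^2$ in area. In exchange, the new edges must be $b^2$ times longer.

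\paragraph{Paying for the transfer.} We attach the long edges to layers that are $b^2$ times sparser. Paths must merge to pass through these layers, and we need them to remain distinct. So we append two more digits to $p_2$, and use them to select a path's entry point into the dense part of the graph.

After $j$ transfers, the original digits cause drift $b^{9J-3j}$ and the extra digits cause drift $b^{3J+3j}$. These balance at $j=J$. The grid is then $b^{10J}\times b^{6J}$, and the graph has $b^{25J}=\beta^{25/9}$ nodes.

\section{Preliminaries}

\subsection*{Notation}
\begin{itemize}
\item We write $\ints{k}=\{0,\dots,k-1\}$. A number is \emph{dyadic} if it equals $2^t$ for an integer $t$, possibly negative.
\item The unit vectors of $\mathbb R^2$ are $\mathbf e_1,\mathbf e_2$. For $\eta=(\eta_1,\eta_2)$, let $\|w\|_\eta=\eta_1|w_1|+\eta_2|w_2|$. Boxes are axis-parallel and half-open.
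\item Our intermediate graphs are infinite and undirected, with positive integer edge lengths. Each edge has a designated \emph{forward} orientation, and walks may use it in either direction. At the end we keep a finite subgraph and subdivide its edges.
\end{itemize}

\subsection*{Definitions}

Every vertex $u$ has a \emph{position} $\pos(u)\in\mathbb Z^2$ and a \emph{phase} $\rho(u)\in[0,1)$. The \emph{displacement} and \emph{cost} of a walk $\pi$ from $u$ to $u'$ are
\[
v(\pi)=\pos(u')-\pos(u),\qquad c(\pi)=\len(\pi)+\rho(u')-\rho(u).
\]
Both are additive under concatenation. Phases let us use fractional costs with integer lengths.

\begin{definition}[Layers]
Let $g_1,g_2\ge1$ and $\tau\le1$ be dyadic. A \emph{layer of type} $(g_1,g_2,\tau)$ has one vertex for every combination of a position in $g_1\mathbb Z\times g_2\mathbb Z$ and a phase in $\tau\mathbb Z\cap[0,1)$. Its \emph{density} is $\Delta=1/(g_1g_2\tau)$.

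For $c\ge1$, to \emph{join} layer $L$ to layer $L'$ by $(v,c)$ is to add a forward edge from $u\in L$ to $u'\in L'$ whenever $\pos(u')=\pos(u)+v$ and $c+\rho(u)-\rho(u')$ is an integer. This integer is the edge's length. The edge has cost $c$, and its length is strictly within $1$ of $c$.
\end{definition}

\begin{definition}[Gadgets]
A \emph{gadget} is a graph with two disjoint layers of the same type, its \emph{inputs} and \emph{outputs} (together, its \emph{terminals}), and a finite set of \emph{directions} $\D=\D_1\times\D_2\subset\mathbb R^2$. Each $p\in\D$ has a displacement $v_p=(v_{p,1},v_{p,2})$ and a cost $c_p$. From each input there is a designated \emph{canonical path} of direction $p$ to an output, with displacement $v_p$, cost $c_p$, and no terminal in its interior. No path is canonical for two directions.
\end{definition}

The canonical paths of one direction translate the position by $v_p$ and the phase by $c_p$ modulo $1$. Hence they match inputs to outputs bijectively.

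For a walk $\pi$ between terminals, let $\sigma=1$ if it goes from an input to an output, $\sigma=-1$ if it goes from an output to an input, and $\sigma=0$ otherwise. Its \emph{deviation} and \emph{excess} with respect to $p$ are
\[
w=v(\pi)-\sigma v_p,\qquad E_p(\pi)=c(\pi)-\sigma c_p-\langle p,w\rangle .
\]
Both vanish on canonical paths of direction $p$.

\begin{definition}[Margins]\label{def:margin}
A gadget of type $(g_1,g_2,\tau)$ has \emph{margins} $(\delta,\eta)$, where $\delta,\eta_1,\eta_2\le1$ are dyadic, if:
\begin{enumerate}
\item $\D_a\subseteq\eta_a\mathbb Z_{\ge0}$ and $\tau\le\delta\le g_a\eta_a$ for $a=1,2$.
\item For every $p\in\D$, every nonempty walk $\pi$ between terminals is either a canonical path of direction $p$ or satisfies $E_p(\pi)\ge\delta+\|w\|_\eta$.
\end{enumerate}
\end{definition}

For two walks with the same endpoints, the difference in length equals the difference in excess. So in a gadget with margins, canonical paths are unique shortest paths.

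\begin{definition}[Volume]
Let $X\ge g_1$ and $Z\ge g_2$ be dyadic. A gadget \emph{fits $(X,Z)$ with volume $V$} if $|v_{p,1}|\le X$ and $|v_{p,2}|\le Z$ for all $p$, and the union of the canonical paths starting in any $X\times Z$ box has total length at most $VXZ$.
\end{definition}

Such a gadget also fits any larger dyadic pair with the same volume.

\section{Three Operations on Gadgets}

Throughout this section, $G$ is a gadget of type $(g_1,g_2,\tau)$ and density $\Delta$. It has margins $(\delta,\eta)$ and fits $(X,Z)$ with volume $V$. Each operation builds a gadget $G'$ from copies of $G$. The operation has \emph{overlap} $k$ if every canonical path of every copy lies on at most $k$ canonical paths of $G'$.

\subsection{Repetition}

\begin{lemma}[Repetition]\label{lem:rep}
Suppose $r|v_{p,1}|\le X$ and $r|v_{p,2}|\le Z$ for all $p$. Chain $r$ copies of $G$, identifying the outputs of each copy with the inputs of the next. The result is a gadget with the same type, directions and margins, and with displacements $rv_p$. It fits $(X,Z)$ with volume $9rV$, and the overlap is $1$.
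\end{lemma}
\begin{proof}
A new canonical path concatenates $r$ canonical paths of one direction. Any one of these determines the rest, so the overlap is $1$. Paths that start in one $X\times Z$ box enter each copy within nine such boxes, which gives the volume.

Split a walk into maximal subwalks lying in single copies. Its excess and deviation are the sums of theirs. If every subwalk is canonical for $p$, so is the walk. Otherwise the margin inequality follows by summing.
\end{proof}

\subsection{Refinement}

This operation splits each direction into $k\lambda$ nearby directions. It also makes the phases $s$ times finer and the terminals $2\lambda$ times sparser.

\begin{lemma}[Refinement]\label{lem:ref}
Let $a\in\{1,2\}$ and let $s,\lambda,k\ge1$ be dyadic. Put
\[
g'=2s\lambda g_a,\qquad \tau'=\tau/s,\qquad h=\frac{\eta_a}{64k\lambda},\qquad K=g'/h .
\]
Let $R\ge\max\D_a+\eta_a$ be dyadic with $g'R\ge1$. Assume that:
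\begin{enumerate}
\item every $v_{p,a}$ is a multiple of $g'$;
\item $8\tau\le\delta$ and $8\tau'\le g'h$;
\item $KR\le X$ if $a=1$, and $KR\le Z$ if $a=2$.
\end{enumerate}
Then there is a gadget $G'$, containing one copy of $G$, in which $g_a,\tau,\eta_a,\delta,\D_a$ are replaced by
\[
g',\quad \tau',\quad \eta'_a=h/8,\quad \delta'=\min\{\delta/2,\,g'h/8\},\quad
\D'_a=\{\bar q+th:\bar q\in\D_a,\ t\in\ints{k\lambda}\},
\]
while the parameters of the other coordinate are unchanged. If $\hat p$ is obtained from $p\in\D$ by replacing $p_a$ with $q=p_a+th$, then $v_{\hat p}=v_p+2Kq\,\mathbf e_a$. The gadget fits $(4X,4Z)$ with volume $O(V+\Delta KR^2)$, and the overlap is $k$.
\end{lemma}

\paragraph{Construction.}
For $q=\bar q+th\in\D'_a$, call $\bar q$ the \emph{parent} of $q$ and $t\bmod\lambda$ its \emph{label}. These are well defined because $0\le q-\bar q<\eta_a/64$. For $f\in\ints s$, set
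\[
\xi_{q,f}=g_a\bigl(f+s\cdot\mathrm{label}(q)\bigr),\qquad
\zeta_{q,f}=\tau\lfloor \bar q\,\xi_{q,f}/\tau\rfloor-f\tau' .
\]
Then
\begin{equation}\label{eq:round}
0\le\xi_{q,f}<g'/2,\qquad |\zeta_{q,f}-\bar q\,\xi_{q,f}|\le2\tau ,
\end{equation}
and $\xi_{q,f}$ determines both $f$ and the label.

Let $T=R/h$, $\Lambda=g'R$ and $M=8\Lambda$. For $0\le t\le T$, take layers $A_t,A'_t$ of the new type and $B_t,B'_t$ of the old type. The layers $B_T$ and $B'_T$ are the inputs and outputs of $G$. The layers $A_0$ and $A'_0$ are the inputs and outputs of $G'$. We add an entry ladder and an exit ladder:
\begin{itemize}
\item (Rails.) For $t<T$, join $A_t$ to $A_{t+1}$ and $A'_{t+1}$ to $A'_t$ by $\bigl(g'\mathbf e_a,\ M+g'h(t+\frac12)\bigr)$. Join $B_t$ to $B_{t+1}$ and $B'_{t+1}$ to $B'_t$ by $(0,M)$.
\item (Rungs.) For $q\in\D'_a$ and $f\in\ints s$, join $A_{q/h}$ to $B_{q/h}$ by $(\xi_{q,f}\mathbf e_a,\ M+\zeta_{q,f})$. Join $B'_{q/h}$ to $A'_{q/h}$ by $(-\xi_{q,f}\mathbf e_a,\ M-\zeta_{q,f})$.
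\end{itemize}
Each rail join is a perfect matching, since $M$ is an integer and $g'h/2\in\tau'\mathbb Z$. Each vertex of $A_{q/h}$ has exactly one rung, as exactly one $f$ moves its phase into $\tau\mathbb Z$. A forward crossing of a ladder through a rung $(q,f)$ has
\begin{equation}\label{eq:cross}
\text{displacement }(Kq\pm\xi_{q,f})\mathbf e_a\quad\text{and cost}\quad (T+1)M+Kq^2/2\pm\zeta_{q,f},
\end{equation}
with sign $+$ for the entry ladder and $-$ for the exit ladder.

The canonical path of direction $\hat p$, where $\hat p_a=q$, follows the rail to $A_{q/h}$ and takes the rung $(q,f)$ found there. It continues to $G$, follows the canonical path of direction $p$, and crosses the exit ladder through the rung $(q,f)$. This rung exists, because by assumption 1 the $a$-th coordinate is still $\xi_{q,f}$ modulo $g'$. Thus
\[
v_{\hat p}=v_p+2Kq\,\mathbf e_a,\qquad c_{\hat p}=c_p+2(T+1)M+Kq^2 .
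\]
The rung and the subpath in $G$ determine $\hat p$.

\begin{proof}[Proof of Lemma~\ref{lem:ref}]
\emph{Overlap and volume.} A canonical path of $G$ determines $p$. Its starting position modulo $g'$ determines $f$ and the label. This leaves $k$ choices of $q$, each of which determines the new path.

Canonical paths starting in a $4X\times4Z$ box meet every ladder layer inside a box of area $O(XZ)$, by assumption 3. Their parts in $G$ have total length $O(VXZ)$. There are $O(T)$ ladder layers, each of density at most $\Delta$. Each vertex has at most two outgoing ladder edges, of length $O(\Lambda)$. Since $T\Lambda=KR^2$, the volume bound follows.

\emph{Margins.} Item 1 of Definition~\ref{def:margin} is immediate from assumption 2. For item 2, fix $\hat p$ and write $q^*=\hat p_a$ and $\theta=q^*-p_a\in[0,\eta_a/64)$. Let $\pi$ be a nonempty walk between terminals of $G'$, with deviation $w$.

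\medskip\noindent\emph{Case 1: $\pi$ uses $n_{\mathrm b}\ge1$ ladder edges backward.}
Split $\pi$ into \emph{pieces}: ladder edges and maximal subwalks in $G$. Give each piece a reference displacement and cost, as follows.
\begin{itemize}
\item A forward rail edge between indices $t$ and $t+1$ gets the values of the rail edge that canonical paths of direction $\hat p$ use between these indices.
\item A forward rung gets $(0,M)$.
\item A backward edge gets the negative of its forward reference.
\item A subwalk in $G$ gets $\sigma\cdot(v_p,c_p)$, for its own $\sigma$.
\end{itemize}
The references are increments of a function of the layer, and this function increases by $(v_{\hat p},c_{\hat p})$ from $A_0$ to $A'_0$. Define the deviation and excess of a piece relative to its reference, using the vector $\hat p$. These sum to $w$ and $E_{\hat p}(\pi)$. The \emph{surplus} of a piece is its excess minus the $\|\cdot\|_{\eta'}$-norm of its deviation.

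A subwalk in $G$ has nonnegative surplus, since $\eta_a-\theta\ge\eta'_a$. A forward rail edge either agrees with its reference, or has deviation $\pm g'\mathbf e_a$ and excess $g'|h(t+\frac12)-q^*|\in[g'h/2,\Lambda]$. So it too has nonnegative surplus. By \eqref{eq:round}, a forward rung has excess of absolute value at most $\Lambda$, and hence surplus at least $-2\Lambda$.

The forward and backward excesses of an edge add up to twice its length, and ladder edges have length at least $6\Lambda$. So a backward edge has surplus at least $10\Lambda$. The rungs of each ladder form a cut, so $\pi$ uses at most $n_{\mathrm b}+2$ forward rungs. Therefore
\[
E_{\hat p}(\pi)-\|w\|_{\eta'}\ge10\Lambda n_{\mathrm b}-2\Lambda(n_{\mathrm b}+2)\ge\delta' .
\]

\noindent\emph{Case 2: all ladder edges of $\pi$ are forward.}
Then $\pi$ crosses the entry ladder through a rung $(q,f)$, follows an input-to-output walk $\pi_0$ in $G$, and crosses the exit ladder through a rung $(q',f')$. Write $\xi,\zeta$ and $\xi',\zeta'$ for the values of the two rungs. Let $w^0$ be the deviation of $\pi_0$ with respect to $p$, and put $y=w^0_a+\xi-\xi'$. By \eqref{eq:cross},
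\begin{align*}
w_a&=K(q-q^*)+K(q'-q^*)+y,\\
E_{\hat p}(\pi)&=\tfrac K2(q-q^*)^2+\tfrac K2(q'-q^*)^2+(\zeta-p_a\xi)-(\zeta'-p_a\xi')+E_p(\pi_0)-\theta y .
\end{align*}
The other coordinate of $w$ equals that of $w^0$. The first identity shows that $y\in g'\mathbb Z$. As $|\xi-\xi'|<g'/2$, we get
\begin{equation}\label{eq:y}
|y|\le2|w^0_a| .
\end{equation}

Call $q$ \emph{foreign} if its parent is not $p_a$. If $q$ is not foreign, then $|\zeta-p_a\xi|\le2\tau$. If $q$ is foreign, then $d=|\bar q-p_a|\ge\eta_a\ge64h$ and $|q-q^*|\ge d/2$. Using \eqref{eq:round} and $\tau\le g'd/2$, we obtain
\begin{equation}\label{eq:foreign}
\tfrac K4(q-q^*)^2\ge4g'd\ge|\zeta-p_a\xi|+2\tau .
\end{equation}
The same statements hold for $q'$. Let $Q=\frac K4(q-q^*)^2+\frac K4(q'-q^*)^2$.
\begin{itemize}
\item Suppose $\pi_0$ is canonical for $p$. Then $w^0=0$, so $y=0$ and $\xi=\xi'$. If neither $q$ nor $q'$ is foreign, then $\zeta=\zeta'$ and the two rounding terms cancel. Otherwise \eqref{eq:foreign} absorbs both terms. Either way, $E_{\hat p}(\pi)\ge Q$.
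\item Suppose $\pi_0$ is not canonical for $p$. The margins of $G$, together with \eqref{eq:y}, \eqref{eq:foreign} and $4\tau\le\delta/2$, give
\[
E_{\hat p}(\pi)\ge Q+\delta/2+\eta_a|y|/4+\eta_{3-a}|w_{3-a}| .
\]
\end{itemize}
Finally, if $q\ne q^*$, then $|q-q^*|\ge h$, so $\frac K4(q-q^*)^2\ge g'h/8+\eta'_aK|q-q^*|$. The same holds for $q'$. Hence $E_{\hat p}(\pi)\ge\delta'+\|w\|_{\eta'}$ unless $q=q'=q^*$ and $\pi_0$ is canonical for $p$. In that case $\pi$ is canonical for $\hat p$.
\end{proof}

\subsection{Transfer}

This operation moves the leading digit $\gamma$ of $p_2$ to the front of $p_1$, and subtracts a multiple of $\gamma$ from the drift in the second coordinate.

\begin{lemma}[Transfer]\label{lem:tr}
Let $b\ge2$ and $R\ge1$ be dyadic. Suppose that $Z\le X$, $\D_1\subseteq[0,R]$, and
\[
\D_2=\{\gamma\omega+z:\gamma\in\ints b,\ z\in\D'_2\}\subseteq[0,1]\qquad\text{with }\D'_2\subseteq[0,\omega).
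\]
Write $\gamma(p)$ for the digit $\gamma$ of $p_2$. Let $U\in g_2\mathbb Z$ satisfy $|U|\le Z$ and $|v_{p,2}-\gamma(p)U|\le Z$ for all $p$. Put $S=16R$, $Y=64X$ and $\mathbf s=(S,-\omega)$.

Then there is a gadget $G'$ with the same type and margins as $G$, whose directions and displacements are
\[
\hat p=p+\gamma(p)\,\mathbf s,\qquad v_{\hat p}=v_p+\gamma(p)\cdot(2Y,-U)\qquad(p\in\D).
\]
It fits $(256bX,Z)$ with volume $O(V+b^3\Delta RX)$. Each of its canonical paths contains exactly one canonical path of a copy of $G$, and the overlap is $1$.
\end{lemma}

\paragraph{Construction.}
The new directions form the product set $(\D_1+S\ints b)\times\D'_2$. Take new input and output layers, and a separate copy $G_o$ of $G$ for each $o\in X\mathbb Z\times Z\mathbb Z$. Let $M=4YSb^2$. For each $o$ and each $\gamma\in\ints b$, add the following edges.
\begin{itemize}
\item (Entry edges.) Each input of $G_o$ whose position $x$ lies in $o+[0,X)\times[0,Z)$ receives an edge from the new input layer, with displacement $\gamma\cdot(Y,0)$ and cost $M+\frac12YS\gamma^2-\gamma\langle\mathbf s,x-o\rangle$.
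\item (Exit edges.) Each output of $G_o$ whose position $x$ lies in $o+[-2X,2X)\times[-2Z,2Z)$ sends an edge to the new output layer, with displacement $\gamma\cdot(Y,-U)$ and cost $M+\frac12YS\gamma^2+\gamma\langle\mathbf s,x-o\rangle$.
\end{itemize}
We have $\omega\in\eta_2\mathbb Z$ and $g_2\eta_2\in\tau\mathbb Z$. So all these costs lie in $\tau\mathbb Z$, and the required endpoints exist. Also $|\langle\mathbf s,x-o\rangle|\le3SX$, so each new edge has length between $M/2$ and $2M$.

The canonical path of direction $\hat p$ takes the unique entry edge with $\gamma=\gamma(p)$, then the canonical path of direction $p$, then the exit edge with the same $\gamma$. Its cost is $c_p+2M+YS\gamma^2+\gamma\langle\mathbf s,v_p\rangle$, which does not depend on the starting vertex.

\begin{proof}[Proof of Lemma~\ref{lem:tr}]
\emph{Overlap and volume.} The inner path determines $p$, and hence the whole path. Paths starting in a $256bX\times Z$ box enter $O(b)$ copies of $G$, each through one $X\times Z$ box. They use $O(b)$ new edges per input, each of length $O(RXb^2)$. This gives the volume bound.

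\emph{Margins.} Item 1 of Definition~\ref{def:margin} is inherited from $G$. For item 2, fix $\hat p$ and let $\gamma^*=\gamma(p)$. Split a walk into new edges and maximal subwalks in copies of $G$. As in the previous proof, measure each piece against a reference, using the vector $\hat p$. A subwalk has reference $\sigma\cdot(v_p,c_p)$. Forward entry and exit edges have references
\[
\bigl(\gamma^*(Y,0),\ M+\tfrac12YS\gamma^{*2}\bigr)\quad\text{and}\quad
\bigl(\gamma^*(Y,-U),\ M+\tfrac12YS\gamma^{*2}+\gamma^*\langle\mathbf s,v_p\rangle\bigr),
\]
and backward edges have the negatives. The deviations and excesses of the pieces sum to those of the walk.

Define $\varphi=\gamma^*\langle\mathbf s,x-o\rangle$ on an input of $G_o$ at position $x$, $\varphi=\gamma^*\langle\mathbf s,x-v_p-o\rangle$ on an output of $G_o$ at position $x$, and $\varphi=0$ on the new terminals. Add $\varphi(\text{end})-\varphi(\text{start})$ to the excess of each piece. The total is unchanged.

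The adjusted excess of a subwalk $\pi_0$ is exactly $E_p(\pi_0)$. With $\alpha=\gamma-\gamma^*$, the adjusted excesses of forward entry and exit edges are
\[
\tfrac12YS\alpha^2-\alpha\bigl(p_1Y+\langle\mathbf s,x-o\rangle\bigr)
\quad\text{and}\quad
\tfrac12YS\alpha^2-\alpha\bigl(p_1Y-\hat p_2U-\langle\mathbf s,x-o\rangle\bigr).
\]
Each bracket has absolute value at most $RY+4SX=YS/8$. So both quantities lie between $4Y|\alpha|$ and $YSb^2$, while the deviation of the edge has norm at most $2Y|\alpha|$. The adjusted excess of a backward edge is twice its length minus the forward value, which is at least $3YSb^2$.

Thus the adjusted excess of every piece is at least the norm of its deviation. It is larger by at least $\delta$, unless the piece is a canonical path of direction $p$ or a forward edge with $\gamma=\gamma^*$. A nonempty walk between terminals that consists only of such pieces is canonical for $\hat p$.
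\end{proof}

\section{Exact Hopset Lower Bound in Unweighted Graphs}

We now prove Theorem~\ref{thm:main}. Fix an integer $J\ge4$, and let $b$ be a large power of two. In this section, hidden constants may depend on $J$ but not on $b$. Set
\[
r=b^3,\qquad N=b^5,\qquad j(i)=\max\{0,i-2J\},\qquad \mu_i=b^{j(i)} .
\]

\subsection*{Construction}

Start with two layers of type $(1,1,\kappa/N)$ joined by $(0,1)$, where $\kappa$ is a small dyadic constant chosen below. This is a gadget with the single direction $(0,0)$ and with $\delta=\eta_1=\eta_2=1$. Refine coordinate $1$ and then coordinate $2$, both times with $(s,\lambda,k)=(1,1,N)$. Call the result $G_0$.

For $i=1,\dots,3J$, round $i$ builds $G_i$ from $G_{i-1}$:
\begin{enumerate}
\item Repeat the gadget $r$ times.
\item Refine coordinate $1$ with $(s,\lambda,k)=(b,1,b^2)$.
\item Refine coordinate $2$ with $(s,\lambda,k)=(1,\ \mu_i^2/\mu_{i-1}^2,\ b)$.
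\item If $i>2J$, transfer the leading digit of $p_2$, as specified in the proof below.
\end{enumerate}

\subsection*{Analysis}

\begin{lemma}\label{lem:par}
For small enough $\kappa$, every operation above is valid, and $G_i$ has the following properties.
\begin{enumerate}
\item Its type and margins satisfy
\[
g_1=\Theta(b^i),\quad g_2=\Theta(\mu_i^2),\quad \tau=\frac{\kappa}{Nb^i},\quad
\delta,\ g_1\eta_1,\ g_2\eta_2=\Theta\Bigl(\frac1{Nb^i}\Bigr).
\]
In particular, $\Delta=\Theta(N/\mu_i^2)$.
\item $|\D|=N^2b^{3i}\mu_i^2$, $\max\D_1=O(\mu_i)$, and $\max\D_2=O(1/\mu_i)$.
\item It fits $(X_i,Z_i)$ with volume $O(N^2b^{3i+1})$, where
\[
X_i=\Theta(Nb^{3i}\mu_i),\qquad Z_i=\Theta\bigl(N\min\{b^{3i},b^{6J+11}\}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. The two initial refinements have $g'=2$, $h=1/(64N)$, $K=128N$ and $R=1$. In each, the displacements in the refined coordinate are zero beforehand. The starting gadget fits $(128N,128N)$ with volume $N/\kappa$. So Lemma~\ref{lem:ref} gives the claims for $G_0$. Now consider round $i\ge1$.

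\emph{Type and margins.} The two refinements have the following parameters, up to constant factors:
\[
\begin{array}{c|cccc}
 & g' & h & K & R\\ \hline
\text{step 2} & b^i & 1/(Nb^{2i}) & Nb^{3i} & \mu_{i-1}\\
\text{step 3} & \mu_i^2 & 1/(Nb^i\mu_i^2) & Nb^i\mu_i^4 & 1/\mu_{i-1}
\end{array}
\]
Here we choose each $R$ with a large enough constant for Lemma~\ref{lem:ref}. After step 1, displacements in coordinate $a$ are multiples of $b^3g_a$, and $2s\lambda$ divides $b^3$. This gives assumption 1 of that lemma. In both rows $g'h=\Theta(1/(Nb^i))$, which gives item 1. The values of $\delta$ and $g'h$ do not depend on $\kappa$. So a single small constant $\kappa$ ensures assumption 2 in all refinements.

\emph{Directions.} The round multiplies $|\D|$ by $b^3\mu_i^2/\mu_{i-1}^2$, and a transfer multiplies the bound on $\max\D_1$ by $O(b)$. For the second coordinate, we maintain that
\[
p_2=\sum_m d_m\omega_m,\qquad v_{p,2}=\sum_m d_mU_m ,
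\]
where the digits $d_m$ range freely over $\ints b$. The place values satisfy $\omega_m=\Theta(b^{-m})$ and $\omega_{m+1}\le\omega_m/b$.

The gadget $G_0$ has digits $1,\dots,5$, with $\omega_m=b^{-m}/64$. Step 3 appends one digit if $i\le2J$, and three otherwise. Let $K_i=\Theta(Nb^i\mu_i^4)$ be the value of $K$ in step 3, and let $K_0=128N$. Step 1 multiplies every $U_m$ by $r$, step 2 leaves it unchanged, and step 3 adds $2K_i\omega_m$ to it. In step 4 we apply Lemma~\ref{lem:tr} with $\omega=\omega_{j(i)}$ and $U=U_{j(i)}$. This deletes the term $m=j(i)$ from both sums. Item 2 follows.

\emph{Drift in the second coordinate.} Write $j=j(i)$. During round $i$ we have $\max\D_2=O(1/\mu_{i-1})$. Every digit present has index at least $j$, so it was created in a round $i'\ge\max\{0,j-5\}$. Hence all the values $v_{p,2}$ in this round, and the value $KR$ in step 3, are
\[
O\Bigl(\mu_{i-1}^{-1}\max_{i'}r^{i-i'}K_{i'}\Bigr)
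=O\Bigl(Nb^{3i}\mu_{i-1}^{-1}\max_{i'}b^{\,4j(i')-2i'}\Bigr),
\]
where $\max\{0,j-5\}\le i'\le i$. The exponent $4j(i')-2i'$ is never positive, so this is $O(Nb^{3i})$.

Now suppose $j\ge1$. The exponent is convex in $i'$. At the left endpoint it is at most $10-2j$. At the right endpoint it is $4j-2i\le-2j$, because $i=2J+j\ge3j$. So the bound is also $O(Nb^{3i-3j+11})=O(Nb^{6J+11})$.

\emph{Volume.} At the start of the round, enlarge the pair $(X_{i-1},Z_{i-1})$ to
\[
X=\Theta(Nb^{3i}\mu_{i-1}),\qquad Z=\Theta\bigl(N\min\{b^{3i},b^{6J+11}\}\bigr),
\]
with large enough constants and with $Z\le X$. By the table and the drift bound, the size assumptions of Lemmas~\ref{lem:rep} and~\ref{lem:ref} hold. The assumptions on $U$ in Lemma~\ref{lem:tr} hold too, since $U$ and $v_{p,2}-\gamma(p)U$ are themselves second coordinates of canonical displacements.

Step 1 gives volume $O(N^2b^{3i+1})$. Each later step multiplies the volume by a constant and adds a term. For steps 2, 3 and 4, these terms are of order
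\[
\frac{N}{\mu_{i-1}^2}\cdot Nb^{3i}\mu_{i-1}^2,\qquad
\frac{N}{\mu_{i-1}^2}\cdot\frac{Nb^i\mu_i^4}{\mu_{i-1}^2},\qquad
b^3\cdot\frac N{\mu_i^2}\cdot Nb^{3i}\mu_{i-1}^2 .
\]
The first equals $N^2b^{3i}$. The second is $N^2b^i$ for $i\le2J$ and $N^2b^{i+4}$ for $i>2J$, so it is at most $N^2b^{3i}$. The third occurs only for $i>2J$, and then equals $N^2b^{3i+1}$. This proves item 3.
\end{proof}

\paragraph{Critical Paths $\Pi$.} Let $\Pi$ be the set of canonical paths of $G_{3J}$ that start in one fixed $X_{3J}\times Z_{3J}$ box. Let $G$ be their union, with every edge subdivided into unit edges. The box has area $\Theta(b^{16J+21})$, so Lemma~\ref{lem:par} gives
\begin{equation}\label{eq:size}
|V(G)|,\,|E(G)|=O(b^{25J+32}),\qquad |\Pi|=\Theta(b^{25J+36}).
\end{equation}
Each critical path is a unique shortest path in $G$.

A critical path passes through $r^{3J-i}$ copies of $G_i$, and uses one canonical path in each. We call these subpaths its \emph{level-$i$ segments}. Each level-$i$ segment contains $r^i$ level-$0$ segments.

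\begin{lemma}\label{lem:overlap}
If a subpath of a critical path contains $k\ge1$ level-$0$ segments, then it lies on at most $2r^{3J+1}/k$ critical paths.
\end{lemma}
\begin{proof}
The overlaps in one round multiply to $b^2\cdot b=r$. So a level-$i$ segment lies on at most $r^{3J-i}$ critical paths. Let $i$ be the largest level of a segment contained in the subpath. If $i<3J$, the subpath meets at most two level-$(i+1)$ segments, so $k\le2r^{i+1}$. This inequality also holds when $i=3J$. Hence $r^{3J-i}\le2r^{3J+1}/k$.
\end{proof}

We finish with the averaging argument of \cite{BH23}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be an exact hopset of $G$ with hopbound $\beta$. For $e\in H$, let $\Pi_e$ be the set of critical paths through both endpoints of $e$. By uniqueness, these paths share the whole subpath between the endpoints. Let $k_e$ be the number of level-$0$ segments in that subpath, or $0$ if $\Pi_e$ is empty. Lemma~\ref{lem:overlap} gives $k_e|\Pi_e|\le2r^{3J+1}$.

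Since $\pi\in\Pi$ is a unique shortest path, it splits into at most $\beta$ subpaths, each of which is a single edge or is spanned by an edge of $H$. Every level-$0$ segment of $\pi$ lies inside a spanned subpath or has a splitting point in its interior. Therefore
\[
r^{3J}\le\beta+\sum_{e:\,\pi\in\Pi_e}k_e .
\]
Averaging over $\Pi$ gives $r^{3J}\le\beta+2r^{3J+1}|H|/|\Pi|$. So $\beta\ge b^{9J}/2$ whenever $|H|\le|\Pi|/(4r)=\Theta(b^{25J+33})$.

Given $n$, use \eqref{eq:size} to choose a power of two $b=\Theta(n^{1/(25J+32)})$ for which $G$ has at most $n$ vertices, and pad $G$ with isolated vertices. Then every exact hopset of size at most $n^{1+1/(50J+64)}$ has hopbound $\Omega(n^{9J/(25J+32)})$. Taking $J$ large proves the undirected statement. Orienting every edge forward gives a DAG with the same critical paths, and the same argument applies.
\end{proof}

\section{Exact Hopset to Shortcut Set Reduction}

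We layer the graph, project a shortcut set of the layered graph to a fractional hopset, and round it. The last step uses the standard random-rank idea behind treaps \cite{SA96}.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $L=\lfloor\sqrt n/2\rfloor$ and $D=\SC(n^{3/2})$. Call a path of $G$ \emph{special} if it is the unique shortest path between its endpoints. There are at most $n^2$ special paths, and their subpaths are special.

As in folklore sampling, choose $O(\sqrt n\log n)$ vertices that hit every special path with $L$ edges, and add all hopset edges between them. It remains to handle special paths with at most $L$ edges.

\emph{Layering.} Form a DAG on $V(G)\times\ints{2L}$, with an arc from $(u,t)$ to $(v,t+1)$ whenever $G$ has an edge from $u$ to $v$. Take a shortcut set $F$ of this DAG with at most $n^{3/2}$ edges and hopbound $D$. For a pair $e=(u,v)$, let $x_e$ be $1/L$ times the number of edges of $F$ from a copy of $u$ to a copy of $v$. Then $\sum_ex_e=O(n)$.

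Let $\pi$ be a special path with at most $L$ edges. For each $t\in\ints L$, the copy of $\pi$ starting in layer $t$ is the only path between its endpoints in the DAG. So it splits into at most $D$ pieces, each a single arc or spanned by an edge of $F$. Let $y_e$ be the fraction of values $t$ for which the pair $e$ is used as a shortcut. Then $y_e\le x_e$ and $\sum_ey_e\le D$. Moreover, all but at most $2D$ edges of $\pi$ are spanned by pairs of total $y$-weight at least $1/2$.

\emph{Rounding.} Give each pair an independent uniform number $u_e\in[0,1]$. Select $e$ if it is joined by a special path and $u_e\le Cx_e\log n$, for a large constant $C$. With high probability, $O(n\log n)$ pairs are selected. For a given $\pi$, consider only the pairs with $u_e\le Cy_e\log n$. By Chernoff bounds, with high probability there are $O(D\log n)$ of them, and they span all but $2D$ edges of $\pi$. A union bound makes this hold for every $\pi$. So each $\pi$ is covered by $O(D\log n)$ subpaths, each a single edge or the special path of a selected pair.

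\emph{Joining the subpaths.} Rank the vertices of $G$ at random. A \emph{record} of a path is a vertex that outranks all earlier vertices on it, or all later ones. Both endpoints are records, and with high probability every special path has $O(\log n)$ records. For each selected pair, add hopset edges between consecutive records of its special path. This adds $O(n\log^2n)$ edges.

Take a minimal subcover $Q_1,Q_2,\dots$ of $\pi$, ordered along $\pi$. Each intersection $Q_i\cap Q_{i+1}$ is a nonempty suffix of $Q_i$ and a prefix of $Q_{i+1}$. Its highest-ranked vertex is therefore a record of both. By minimality, these vertices occur in order along $\pi$. Following the records of each $Q_i$ and switching at these vertices gives a shortest path with $O(D\log^2n)$ edges.
\end{proof}

\end{document}
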